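\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\T}{\mathsf T}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\title{Reflection positivity of loop-soup occupation fields\\ by Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Le Jan's theorem that the real Wallach set
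$\W_r$ is the exact set of intensities ensuring reflection positivity
of loop-soup occupations on finite graphs of cross-conductance rank $r$.
Every other intensity is excluded by an explicit determinant of local
times, whose reflection form is the second moment of a Gaussian Gram
determinant, continued in the dimension.
\end{abstract}

\section{Introduction}

A Euclidean field is reflection positive when each observable of one
half of space has a nonnegative pairing with its conjugated mirror
image. Osterwalder and Schrader \cite{OS} turn this pairing into the
scalar product of a quantum state space. To exclude such a
reconstruction, it is enough to write down one observable whose pairing
is negative.

For the occupation field of a Markov loop soup of intensity $\alpha$,
the number $N=2\alpha$ plays the part of a number of components. When
$N$ is an integer, the field is half the squared length of an
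$\R^N$-valued Gaussian free field, and it inherits reflection positivity
from that field. An example on a subdivided cube shows that positivity
can fail for small $\alpha$ \cite[Remark~25(c) and Section~9.2]{LeJanBook}.

Le Jan \cite{LeJan} recently determined the admissible intensities in
terms of the rank $r$ of the conductances across the mirror; this is
Theorem~\ref{thm:main} below. He reduces the problem to the kernel
$\det(X+Y)^{-\alpha}$ on symmetric matrices. For necessity he uses the
inverse function theorem to reach an open set of matrices,
approximates a determinantal differential operator by finite
differences, and evaluates that operator on the kernel by means of the
matrix gamma integral.

Our proof of necessity needs none of these steps. For integer $N$, the
two halves of the free field become independent once we condition on
$r$ auxiliary Gaussian vectors $\psi_1,\ldots,\psi_r\in\R^N$. We choose
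the graph so that the same conditioning cuts each half into independent
paths with three vertices, one for each pair $(i,j)$. On that path, an
affine function $Y_{ij}$ of the three local times has conditional mean
$\psi_i\cdot\psi_j$. The reflection form of $\det(Y_{ij})_{i,j\leq m}$
is then
\[
 \E\big[\det(\psi_i\cdot\psi_j)_{i,j\leq m}^{\,2}\big]
 =\mathrm{const}\cdot\prod_{j=0}^{m-1}(N-j)(N-j+2).
\]
Moments of local times are polynomials in $\alpha$, so this value
persists for real $N$. It is negative when $m-2<N<m-1$. The only
distributional calculation is the Gram--Schmidt description of a
Gaussian Gram determinant, and it also supplies the threshold
$\alpha>(r-1)/2$ for sufficiency.

Several ingredients are borrowed. The proof of sufficiency follows the
plan of \cite{LeJan}, with exponential test functions and a determinant
factorization. We only replace the gamma integral and the separate
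half-integer case by one linear substitution, using the weight of the
induced Ginibre ensemble \cite{FBKSZ}. The product above, polynomial
continuation in $\alpha$, and the choice $m=\lfloor2\alpha\rfloor+2$
all occur in \cite{LeJan}. Maldacena and Zhiboedov
\cite[Section~5.5]{MZ} forced a number of field components to be an
integer by exhibiting a norm that is polynomial in $N$ and changes sign;
see also \cite{BR}, and \cite{Shanbhag} for a moment argument of this
kind for Wishart laws. The vectors $\psi_i$ come from the usual
Hubbard--Stratonovich transformation. What we add is the graph and the
explicit observable.

We treat the whole of the main theorem of \cite{LeJan}, but not the
separate results of that paper on bands and Brownian soups. Our graphs
have $6r^2$ vertices, where Le Jan's have $r(r+1)$.

\subsection*{The setting and Le Jan's theorem}

A finite graph $V$ carries conductances $C_{xy}=C_{yx}\geq0$, with
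$C_{xx}=0$, and killing rates $\kappa_x\geq0$. We require the matrix
\[
 Q=\diag\Big(\kappa_x+\sum_yC_{xy}\Big)_{x\in V}-C
\]
to be positive definite. The occupation field $L=(L^x)_{x\in V}$ of the
loop soup with generator $-Q$ and intensity $\alpha\geq0$ is a
nonnegative random vector satisfying
\begin{equation}\label{eq:laplace}
 \E_\alpha e^{-\langle s,L\rangle}
 =\left(\frac{\det Q}{\det(Q+\diag s)}\right)^{\alpha},
 \qquad s\in[0,\infty)^V
\end{equation}
\cite[Chapter~4]{LeJanBook}. No other property of loops will be used.

A reflection is an involution $\rho$ that preserves $C$ and $\kappa$
and swaps the two parts of a partition $V=V_+\sqcup V_-$. Indexing both
parts by $V_+$, we assume that
\begin{equation}\label{eq:cross}
 Q=\begin{pmatrix}A&-B\\-B&A\end{pmatrix}
 \qquad\text{with}\qquad
 B=(C_{x,\rho(y)})_{x,y\in V_+}\succeq0 .
\end{equation}
The vectors $L_+=(L^x)_{x\in V_+}$ and $L_-=(L^{\rho(x)})_{x\in V_+}$
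have a common law. The \emph{reflection form} of a function $F$ in
$L^2$ of this law is $\E_\alpha[\overline{F(L_+)}F(L_-)]$, and the field
is \emph{reflection positive} if this number is nonnegative for all $F$.
For $r\geq0$, the real Wallach set \cite{Gindikin,Wallach} is
\[
 \W_r=\{\alpha\geq0:\ 2\alpha\in\mathbb Z\ \text{ or }\ 2\alpha>r-1\}.
\]

\begin{theorem}[Le Jan {\cite[Theorem~1.1]{LeJan}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Under \eqref{eq:cross}, each $\alpha\in\W_{\rank B}$ gives a
reflection positive field.
\item Let $r\geq1$ and $\kappa>0$. Some connected finite graph $G_r$,
with unit conductances and constant killing $\kappa$, satisfies
\eqref{eq:cross} with $\rank B=r$ and has a reflection positive field
exactly when $\alpha\in\W_r$.
\item The intensities $\alpha>0$ that give reflection positivity on all
finite graphs satisfying \eqref{eq:cross} are exactly
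$\frac12,1,\frac32,\ldots$
\end{enumerate}
\end{theorem}

\section{Mirror variables and a Gaussian integral}

\subsection{One matrix and its two Schur complements}

Let $r=\rank B\geq1$, and write $B=RR^{\T}$, where $R$ has $r$ columns.
For $s,t\in[0,\infty)^{V_+}$ define
\[
 P_s=A+B+\diag s,\qquad
 X_s=\tfrac12I_r-R^{\T}P_s^{-1}R,\qquad
 M_{s,t}=\begin{pmatrix}P_s&0&-R\\0&P_t&-R\\-R^{\T}&-R^{\T}&I_r\end{pmatrix}.
\]
Here $P_s\succ0$, because $A$ is a principal block of $Q$. One may
picture the last $r$ coordinates as sites placed on the mirror.

Eliminating the block $I_r$ from $M_{s,t}$ leaves the Schur complement
$Q+\diag(s,t)$, which is positive definite. Hence $M_{s,t}\succ0$.
Eliminating $P_s$ and $P_t$ instead leaves $X_s+X_t$. Therefore
$X_s+X_t\succ0$, and computing $\det M_{s,t}$ in both ways gives
\begin{equation}\label{eq:factor}
 \det\big(Q+\diag(s,t)\big)=\det P_s\,\det P_t\,\det(X_s+X_t).
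\end{equation}

\subsection{Gram determinants and sufficiency}

The following fact goes back to Wilks \cite{Wilks} and Bartlett
\cite{Bartlett}.

\begin{lemma}\label{lem:gram}
If $1\leq m\leq N$ and $\Xi$ is an $m\times N$ matrix of independent
standard Gaussian variables, then $\det(\Xi\Xi^{\T})$ is distributed as
a product $\chi^2_N\chi^2_{N-1}\cdots\chi^2_{N-m+1}$ of independent
chi-square variables.
\end{lemma}

\begin{proof}
The determinant is the product, over the rows, of the squared distance
from a row to the span of the earlier ones. Given the first $j$ rows,
whose span has dimension $j$ almost surely, the next squared distance
has law $\chi^2_{N-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
If $\alpha=0$ or $r=0$, then \eqref{eq:laplace} makes $L_+$ and $L_-$
independent, and the reflection form is $|\E_\alpha F(L_+)|^2$.
Otherwise put $N=2\alpha$. If $N$ is an integer, let $\nu$ be Lebesgue
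measure on real $r\times N$ matrices. If not, then $N>r-1$, and we let
$\nu(\dd\Xi)=|\det\Xi|^{N-r}\dd\Xi$ on real $r\times r$ matrices.
In both cases
\[
 Z=\int e^{-\tr(\Xi^{\T}\Xi)/2}\,\nu(\dd\Xi)\in(0,\infty).
\]
Indeed, in the second case Lemma~\ref{lem:gram} shows that $Z$ is a
constant times $\prod_{k=1}^r\E(\chi_k^2)^{(N-r)/2}$, which is finite
since $(N-r)/2>-1/2$.

In both cases, too, the substitution $\Xi\mapsto g\Xi$ with
$g\in\mathrm{GL}_r(\R)$ multiplies $\nu$ by $|\det g|^N$. For $S\succ0$,
the choice $g=S^{-1/2}$ gives
\[
 \int e^{-\tr(\Xi^{\T}S\Xi)/2}\,\nu(\dd\Xi)=Z(\det S)^{-\alpha}.
\]
Take $S=X_s+X_t$ and use \eqref{eq:laplace} and \eqref{eq:factor}. With
$h_s(\Xi)=(\det P_s)^{-\alpha}e^{-\tr(\Xi^{\T}X_s\Xi)/2}$, we get
\[
 \E_\alpha e^{-\langle s,L_+\rangle-\langle t,L_-\rangle}
 =\frac{(\det Q)^\alpha}{Z}\int h_sh_t\,\dd\nu .
\]
The reflection form of a finite sum
$\sum_kc_ke^{-\langle s_k,\cdot\rangle}$ is thus a positive multiple of
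$\int|\sum_kc_kh_{s_k}|^2\dd\nu$. These sums are dense in $L^2$, since a
function orthogonal to them is the density of a finite complex measure
with vanishing Laplace transform. The form is continuous on $L^2$ by
Cauchy--Schwarz, so it is nonnegative everywhere.
\end{proof}

\section{Graphs with an explicit negative observable}

\subsection{Construction of \texorpdfstring{$G_r$}{the graphs}}

Fix $r\geq1$ and $\kappa>0$. Let $V_+$ consist of $r^2$ disjoint paths
\[
 x_{ij}\sim u_{ij}\sim y_{ij},\qquad 1\leq i,j\leq r,
\]
and let $V_-$ be a mirror copy. Give $x_{ij}$ and its image the colour
$i$, and give $y_{ij}$ and its image the colour $j$. The middle vertices
have no colour. Now join any two distinct vertices of the same colour,
whichever halves they lie in. All conductances are $1$ and all killing
rates are $\kappa$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
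 \fill[gray!15] (0,1) ellipse (1.9 and 0.5);
 \fill[gray!15] (0,-1) ellipse (1.9 and 0.5);
 \draw[densely dashed,gray] (0,-1.8)--(0,1.8);
 \draw[thick] (-1.4,1)--(-3,0)--(-1.4,-1);
 \draw[thick] (1.4,1)--(3,0)--(1.4,-1);
 \foreach \p in {(-1.4,1),(-3,0),(-1.4,-1),(1.4,1),(3,0),(1.4,-1)}
   \fill \p circle (2.1pt);
 \node[right] at (-1.4,1) {$x_{ij}$};
 \node[left] at (-3,0) {$u_{ij}$};
 \node[right] at (-1.4,-1) {$y_{ij}$};
 \node[right] at (3,0) {$\rho(u_{ij})$};
 \node[right] at (1.9,1.35) {colour $i$};
 \node[right] at (1.9,-1.35) {colour $j$};
\end{tikzpicture}
\caption{The path $(i,j)$ and its image, for $i\neq j$. Each shaded
region stands for a complete graph on $4r$ vertices.}
\end{figure}

Each colour class is a clique with $4r$ vertices, and the paths link
all the cliques, so $G_r$ is connected. For $z,w\in V_+$, we have
$B_{zw}=1$ if $z$ and $w$ are coloured alike, including when $z=w$, and
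$B_{zw}=0$ otherwise. Thus $B=RR^{\T}$, where the $i$th column of $R$ is
the indicator of colour $i$ in $V_+$. In particular $B\succeq0$ and
$\rank B=r$.

The point of the construction is a cancellation in $P=P_0=A+B$. A clique
edge inside $V_+$ contributes $-1$ to $A$ and $+1$ to $B$, so only the
path edges survive. Coloured vertices have degree $4r$ and middle
vertices have degree $2$. Hence $P$ is block diagonal, with the same
block for every path:
\begin{equation}\label{eq:block}
 \Pi=\begin{pmatrix}a&-1&0\\-1&d&-1\\0&-1&a\end{pmatrix},
 \qquad a=\kappa+4r+1,\qquad d=\kappa+2 .
\end{equation}

\subsection{The determinant of local times and necessity}

Define two constants, depending only on $r$ and $\kappa$, by
\[
 b=a^2d^2-2ad+2,\qquad
 c=b(\Pi^{-1})_{22}-a^2(\Pi^{-1})_{11}-a^2(\Pi^{-1})_{33}.
\]
For $\ell\in\R^{V_+}$ and $1\leq m\leq r$, put
\[
 Y_{ij}(\ell)=b\,\ell^{u_{ij}}-a^2\big(\ell^{x_{ij}}+\ell^{y_{ij}}\big)-c\alpha,
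 \qquad
 F_m(\ell)=\det\big(Y_{ij}(\ell)\big)_{1\leq i,j\leq m}.
\]
Let $\Sigma_m\succ0$ be the leading $m\times m$ block of
$\Sigma=(2X_0)^{-1}$. It does not depend on $\alpha$.

\begin{proposition}\label{prop:identity}
On $G_r$, for every $\alpha\geq0$, the function $F_m$ is square
integrable and
\begin{equation}\label{eq:identity}
 \E_\alpha\big[F_m(L_+)F_m(L_-)\big]
 =(\det\Sigma_m)^2\prod_{j=0}^{m-1}(2\alpha-j)(2\alpha-j+2).
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:laplace} is $e^{-\alpha\Lambda(s)}$,
with $\Lambda$ smooth near $0$ and $\Lambda(0)=0$. Differentiation at
$s=0$ shows that every mixed moment of $L$ is finite and is a polynomial
in $\alpha$. Since $F_m$ is a polynomial in $(\alpha,\ell)$, both sides
of \eqref{eq:identity} are polynomials in $\alpha$. We may therefore
assume that $N=2\alpha$ is an integer with $N\geq m$.

Let $(\phi_+,\phi_-,\psi)$ be a centered Gaussian family of vectors in
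$\R^N$, indexed by the rows of $M_{0,0}$, whose $N$ components are
independent with covariance $M_{0,0}^{-1}$. The inverse covariance of a
Gaussian marginal is the corresponding Schur complement. So each
component of $\psi$ has covariance $\Sigma$, and each component of
$(\phi_+,\phi_-)$ has covariance $Q^{-1}$. The Laplace transform of
$(\frac12|\phi_+|^2,\frac12|\phi_-|^2)$ is then given by
\eqref{eq:laplace}, and we may take $L_\pm=\frac12|\phi_\pm|^2$.

The first two block rows of $M_{0,0}$ show that, given $\psi$, the
fields $\phi_+$ and $\phi_-$ are independent Gaussians, each with mean
$\zeta=P^{-1}R\psi$ and with covariance $P^{-1}$ in every component.
Since $P$ is block diagonal, \emph{the $2r^2$ paths are conditionally
independent}.

On the path $(x,u,y)=(x_{ij},u_{ij},y_{ij})$, the equation
$P\zeta=R\psi$ reads
\[
 \psi_i=a\zeta_x-\zeta_u,\qquad
 \zeta_x+\zeta_y=d\,\zeta_u,\qquad
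 \psi_j=a\zeta_y-\zeta_u .
\]
The middle equation gives
$2\zeta_x\cdot\zeta_y=d^2|\zeta_u|^2-|\zeta_x|^2-|\zeta_y|^2$, whence
\[
 \psi_i\cdot\psi_j
 =a^2\,\zeta_x\cdot\zeta_y-(ad-1)|\zeta_u|^2
 =\tfrac12\big(b|\zeta_u|^2-a^2|\zeta_x|^2-a^2|\zeta_y|^2\big).
\]
As $\E[L_\pm^z\mid\psi]=\frac12|\zeta_z|^2+\alpha(P^{-1})_{zz}$ for
$z\in V_+$, the choice of $c$ yields
\[
 \E\big[Y_{ij}(L_\pm)\mid\psi\big]=\psi_i\cdot\psi_j .
\]

Expand the two determinants in $F_m(L_+)F_m(L_-)$. Each term is a
product of entries attached to $2m$ different paths, so its conditional
expectation factors. Consequently
\[
 \E_\alpha\big[F_m(L_+)F_m(L_-)\big]
 =\E\big[\det(\psi_i\cdot\psi_j)_{i,j\leq m}^{\,2}\big].
\]
The matrix with rows $\psi_1,\ldots,\psi_m$ has the law of
$\Sigma_m^{1/2}\Xi$, with $\Xi$ as in Lemma~\ref{lem:gram}. That lemma
and the formula $\E(\chi^2_k)^2=k(k+2)$ give \eqref{eq:identity}.
\end{proof}

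\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Part~(i) covers $\alpha\in\W_r$. If $\alpha\notin\W_r$, then $2\alpha$
is not an integer and $2\alpha<r-1$. So $m=\lfloor2\alpha\rfloor+2$
satisfies $m\leq r$ and $m-2<2\alpha<m-1$. In \eqref{eq:identity} the
factor $2\alpha-m+1$ is negative and all the others are positive. Thus
the real function $F_m$ has a negative reflection form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
If $2\alpha$ is an integer, part~(i) applies whatever the rank. If it is
not, then $\alpha\notin\W_r$ for any $r>2\alpha+1$, and positivity fails
on $G_r$ by part~(ii).
\end{proof}

\end{document}
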